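\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oM}{\overline{M}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cs}{{\operatorname{cs}}}
\newcommand{\gp}{{\operatorname{gp}}}
\newcommand{\dv}{{\operatorname{div}}}

\begin{document}
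\title{Destackification of logarithmic orbifolds over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a tame DM stack which is toroidal, or logarithmically smooth over an arbitrary fs logarithmic scheme $B$, and whose inertia acts trivially on the characteristic monoids. We construct a canonical proper morphism $X'\to X$ such that $X'$ and its coarse space are again toroidal, respectively logarithmically smooth over $B$, and $X'\to X'_\cs$ is Kummer logarithmically \'etale. The inertia may be non-abelian, and the base may be a logarithmic point, non-reduced or non-noetherian. The main tool is a moduli problem which replaces the torific blowing up.

The construction commutes with inert logarithmically smooth morphisms and with strict base changes, and with all base changes when $X\to B$ is saturated. We prove that no construction has these properties once the restriction on base changes, on the action on monoids, or on the orders of stabilizers is dropped. In the wild case even the locus that is already destackified cannot always be preserved.
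\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper is about removing the stack structure from a logarithmically smooth family, including its degenerate fibers, without losing logarithmic smoothness.

Abramovich, Temkin and W{\l}odarczyk \cite[Theorem~1]{ATW} destackify toroidal DM stacks whose inertia is finite, diagonalizable and \emph{simple}, the last word meaning that it acts trivially on the monoids $\oM_x$. We extend this to all tame inertia groups and to families over any base.

\begin{theoremintro}[See Theorem~\ref{mainth}]\label{intro1}
Let $X$ be an fs logarithmic DM stack with finite, tame and simple inertia. Assume that $X$ is logarithmically smooth over an fs logarithmic scheme $B$ (resp.\ that $X$ is toroidal). There is a canonical proper, representable and surjective morphism $X'\to X$ with the following properties.

(i) Both $X'$ and $X'_\cs$ are logarithmically smooth over $B$ (resp.\ toroidal), and $X'\to X'_\cs$ is Kummer logarithmically \'etale.

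(ii) It is an isomorphism over the locus where the inertia acts trivially on the logarithmic strata. For toroidal $X$ it is a sequence of normalized blowings up.

(iii) $Y'=X'\times_XY$ for every inert logarithmically smooth morphism $Y\to X$ of such stacks, surjective or not.

(iv) The formation of $X'$ and $X'_\cs$ commutes with strict base changes $B_1\to B$, and with all base changes if $X\to B$ is saturated.
\end{theoremintro}

Without simplicity we still obtain (i), functorially for strict morphisms of the types in (iii) and (iv), see Corollary~\ref{nonsimple}.

There are three earlier results on families. Gabber's modification theorem, in the form proved by Illusie and Temkin \cite[Expos\'e~X, Theorem~1.1]{IT}, treats tame generically free actions over a quasi-excellent logarithmically regular base. A relative version of \cite{ATW}, over a logarithmically regular base of characteristic zero, is outlined in an appendix of \cite{ATW2}. Bergh and Rydh \cite{BR}, extending \cite{Bergh}, allow any base and any tame stabilizers, including non-reduced ones. They obtain a smooth coarse space with the help of root stacks, but their families are smooth to begin with. None of these applies to a semistable variety over a logarithmic point, or to its infinitesimal deformations.

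Over such a base the morphism $X'\to X$ creates new irreducible components, so it is not a blowing up (Example~\ref{fiberexam}). We construct it from a universal property instead.

\begin{theoremintro}[See Theorem~\ref{divth}]
In the situation of Theorem~\ref{intro1}, assume that the inertia is abelian. Consider the functor which assigns to a logarithmic scheme over $X$ the set of ways to divide the semi-invariant functions of $X$ by monomials, as in \S\ref{divsec}. It is represented by a stack $X^\dv$, and $X^\dv\to X$ has the properties listed in Theorem~\ref{intro1}. For toroidal $X$ it is the normalized blowing up of a product of torific ideals.
\end{theoremintro}

Torific ideals are due to Abramovich and de Jong \cite{AdJ} and were developed for toroidal schemes in \cite{AT}. Our functor is in the spirit of Olsson's logarithmic description of toric Hilbert schemes \cite{Olsson}, and we present it as a torus quotient, as is done for multi-weighted blowings up in \cite{AQ}. The passage from non-abelian to abelian inertia is the divisorialification of \cite{BR}, adapted to logarithmic structures.

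One would like to have Theorem~\ref{intro1} for all base changes and all DM stacks with finite inertia. This is impossible, even if one only asks for a \emph{weak destackification}, that is, a toroidal modification whose coarse space is toroidal.

\begin{theoremintro}[See Theorem~\ref{limitth}]\label{intro3}
(i) No weak destackification of simple tame families commutes both with inert logarithmically smooth morphisms and with all base changes.

(ii) No weak destackification of all tame toroidal stacks commutes with inert logarithmically smooth morphisms.

(iii) In characteristic $p>0$, no weak destackification of all simple toroidal DM stacks with finite inertia commutes with inert strict smooth morphisms.

(iv) In characteristic $p>0$, there is a three-dimensional simple toroidal stack $X$ such that every weak destackification modifies the locus where $X_\cs$ is already toroidal.
\end{theoremintro}

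These examples do not exclude weak destackifications of wild stacks with no further properties. Their existence is a form of Kato's question on toroidal models of wild covers, see \cite{Wae}, and we do not address it.

\section{Logarithmic orbifolds}

\subsection{Conventions}

\subsubsection{Orbifolds over a base}
Logarithmic structures are fs and are defined on the \'etale site. Fiber products of logarithmic objects are taken in the fs category. We use the same letter for a monomial and the function it defines.

To treat both cases together, we let $B$ be either an fs logarithmic scheme or the symbol $*$. The term \emph{$B$-smooth} means logarithmically smooth over $B$ in the first case, and toroidal (locally noetherian and logarithmically regular) in the second. A \emph{logarithmic orbifold} over $B$ is a $B$-smooth DM stack $X$ with finite inertia such that the order of the stabilizer $G_x$ is invertible at every geometric point $x$. It is \emph{simple} if each $G_x$ acts trivially on $\oM_x$. A morphism $Y\to X$ is \emph{inert} if $I_Y=I_X\times_XY$ for the underlying stacks.

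\subsubsection{Transversal families}\label{transsec}
Let $x$ be a geometric point of a $B$-smooth logarithmic scheme $U$, with strictly local ring $(A,\fm,k)$. Let $I_x\subset A$ be the ideal generated by the non-invertible monomials, and let $T_x=\fm/(\fm^2+I_x)$ be the cotangent space of the logarithmic stratum. For $B\ne *$ we write $\Omega_x$ for the fiber of the sheaf of logarithmic differentials of $U/B$. Differentiation induces a map $d\colon T_x\to\Omega_x$.

We call $f_1,\dots,f_r\in\fm$ \emph{transversal} if their classes are linearly independent in $T_x$ when $B=*$, and in $\Omega_x$ otherwise. This depends only on the classes in $T_x$. We use two standard facts.
\begin{itemize}
\item[(T1)] Transversal families pull back to transversal families under logarithmically smooth morphisms.
\item[(T2)] A transversal family is a regular sequence, and its zero locus with the induced logarithmic structure is $B$-smooth at $x$.
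\end{itemize}
For $B=*$ see \cite[\S5.1]{ATW}, and recall that toroidal schemes are Cohen--Macaulay. For $B\ne *$, transversality says that $U\to B\times\bfA^r$ is logarithmically smooth at $x$, where $\bfA^r$ has the trivial logarithmic structure \cite[3.12]{Kato1}. Both facts then follow from the chart criterion \cite[3.5]{Kato1}.

\subsection{Local structure}

\subsubsection{Degrees and the signature}\label{degsec}
Let $X$ be a simple logarithmic orbifold and $x$ a geometric point. Set $G=G_x$, $n=|G|$ and $P=\oM_x$. Over the strictly local ring $R$ of $X_\cs$ the stack is $[\Spec(A)/G]$, where $(A,\fm,k)$ is strictly local and finite over $R=A^G$, and $G$ acts trivially on $k$. Since $n$ is invertible, taking invariants commutes with base change. Every $R[G]$-module is the direct sum of its invariants and a complement, which we call its \emph{moving part}.

For $m\in M_x$ the residues of the units $g(m)/m$ form a character $\deg(m)\colon G\to\mu_n$, which depends only on the image of $m$ in $P$. We write characters additively. Put $g(m)=\deg(m)(g)\,c_g\,m$ with $c_g\in1+\fm$, and set
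$$m^\natural=m\cdot\Big(\prod_{g\in G}c_g\Big)^{1/n},$$
where the root is taken in $1+\fm$. The relation $c_{gh}=c_g\,g(c_h)$ shows that $m^\natural$ is semi-invariant of degree $\deg(m)$. The map $m\mapsto m^\natural$ is multiplicative and fixes semi-invariant elements. In particular, there is a chart $P\to M_x$ by semi-invariants, and it is unique up to invariant units.

The \emph{signature} $V_x$ is the moving part of $T_x$. It vanishes exactly when $G$ acts trivially on the stratum. By Brauer's theorem, $V_x=\tV\otimes_\Lambda k$ for a $G$-representation $\tV$ which is free over a ring $\Lambda$, obtained from $\ZZ[1/n,\zeta_n]$ by inverting an element and equipped with a map to $R$. As $\tV$ is a projective $\Lambda[G]$-module, $\tV\to V_x$ lifts to an equivariant map $\tV\to\fm$. These choices give an equivariant homomorphism
$$E=\Lambda[P]\otimes_\Lambda\Sym(\tV)\longrightarrow A.$$

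\begin{lemma}\label{chartlem}
For any such choices, $A=R\otimes_{E^G}E$. If $B\ne *$ then $d$ identifies $V_x$ with the moving part of $\Omega_x$. Thus, in both cases, lifts of a basis of $V_x$ are transversal.
\end{lemma}
\begin{proof}
Say that an equivariant $E$-algebra $D$ is \emph{induced} if $D=D^G\otimes_{E^G}E$. This holds for $D=C\otimes_\Lambda E$ when $G$ acts trivially on $C$, and it is preserved by base change along any ring homomorphism out of $D^G$. So it passes to quotients by invariant elements, and to strict henselizations and noetherian completions at fixed points. The algebra $A$ is induced if and only if $R\otimes_\Lambda E\to A$ is onto with kernel generated by invariants. Hence rescaling the chart by invariant units does not affect the claim.

Let $B=*$. Choose a coefficient field or Cohen ring $C\to\widehat R$, a basis $t$ of $\tV$, and invariant lifts $s$ of a basis of $T_x^G$. By \cite[Theorem~3.2]{Kato2}, the equivariant map $C[[P]][[t,s]]\to\widehat A$ is onto, and its kernel is either zero or generated by an element with constant term $p=\operatorname{char}k$. The average of this element lies in the kernel and has the same constant term, so it is a generator too. Thus $\widehat A$ is induced, and so is $A$ by faithful flatness.

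Let $B\ne *$. We may replace $B$ by its strict localization $\Spec(O)$, with a chart $P_B$. The space $\Omega_x$ is spanned by the invariant forms $d\log m^\natural$ and by exact forms, and the moving part of $A$ lies in $\fm$. Therefore $d(V_x)$ is the moving part of $\Omega_x$. Choose a subrepresentation $V'\subseteq V_x$ mapping isomorphically onto it, and for the moment form $\tV$ and $E$ from $V'$.

The morphism to $S=B\times_\Lambda\Spec\Sym(\tV)$ is logarithmically smooth at $x$. By \cite[3.5]{Kato1} it has a chart $P_B\to\tP$ such that the kernel and the torsion of the cokernel of $P_B^\gp\to\tP^\gp$ have invertible order, and $A$ is a strict henselization of
$$D=\big(O\otimes_{\ZZ[P_B]}\ZZ[\tP]\big)\otimes_\Lambda\Sym(\tV).$$
Compose $\tP\to M_x$ with $m\mapsto m^\natural$. This is another chart over $P_B$. Since $d\log m^\natural$ is the average of $d\log m$, the two have the same image in $\Omega_x/d(V')$. So the new strict morphism to $\Spec(D)$ also induces an isomorphism on logarithmic differentials over $S$ at $x$, and hence is \'etale there. It is now equivariant.

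Localizing $\tP$, we may write $\tP=\tP^\times\oplus P$. Then $D$ is the quotient of $O[\tP^\times]\otimes_\Lambda E$ by the invariant relations coming from $P_B$. Hence $D$ and $A$ are induced. In particular, $A$ is generated over $R$ by $P$ and $\tV$, which forces $V'=V_x$.
\end{proof}

\subsubsection{Linear charts}
The isomorphism of Lemma~\ref{chartlem} spreads out. Changing the notation, we obtain an affine \'etale neighborhood $\Spec(R)\to X_\cs$ over which $X$ is $[U/G]$, where
$$U=\Spec(A),\qquad A=R\otimes_{E^G}E,$$
and $U\to\Spec(E)$ is strict for the logarithmic structure given by $P$. We call this a \emph{linear chart} at $x$.

\begin{lemma}\label{nearlem}
Let $y$ be a geometric point of a linear chart, with stabilizer $H\subseteq G$. A basis of the moving part of $\fm_y/\fm_y^2$ is formed by a basis of the $H$-moving part of $\tV\otimes k(y)$ together with the irreducible elements of $\oM_y$ of non-zero degree. In particular, $V_y$ is the $H$-moving part of $\tV\otimes k(y)$.
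\end{lemma}
\begin{proof}
Dividing by invariant elements of the maximal ideal does not change the moving part of a cotangent space. So we may replace $A=A^H\otimes_{E^H}E$ by $k(y)\otimes_{E^H}E$. The monomials invertible at $y$ are $H$-invariant. Hence this ring is the quotient of $k(y)[\oM_y]\otimes\Sym(\tV/\tV^H)$ by the invariants vanishing at the origin, and the claim follows.
\end{proof}

\subsubsection{The destackified locus}
By Lemma~\ref{nearlem} the condition $V_x=0$ is open. The next lemma explains why it is our goal.

\begin{lemma}\label{goallem}
Assume that $V_x=0$ for all $x$, and let $\pi\colon X\to X_\cs$ be the projection. Then $\pi_*M_X$ is an fs logarithmic structure, $X_\cs$ is $B$-smooth, and $\pi$ is Kummer logarithmically \'etale. For every morphism $T\to X_\cs$ of logarithmic algebraic spaces, the coarse space of $X\times_{X_\cs}T$, with its direct image logarithmic structure, is $T$.
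\end{lemma}
\begin{proof}
In a linear chart $A=R\otimes_{\Lambda[P_0]}\Lambda[P]$, where $P_0\subseteq P$ is the submonoid of degree zero. Give $\Spec(R)$ the logarithmic structure defined by $P_0$. Then $U\to\Spec(R)$ is a standard Kummer \'etale Galois covering, and $G$ surjects onto its group. Such coverings are stable under base change, and $\cO$ and $M$ are sheaves for the Kummer \'etale topology \cite[Section~2]{Niziol}. This proves everything except $B$-smoothness.

If $B=*$, then the strata of $U$ and $\Spec(R)$ at $x$ coincide, and so do the dimensions and the ranks of the monoids. So $\Spec(R)$ is logarithmically regular at the image of $x$. If $B\ne *$, the proof of Lemma~\ref{chartlem} shows that $\Spec(R)$ is \'etale at this point over $D^G=O\otimes_{\ZZ[P_B]}\ZZ[\tP_0]$. The map $P_B\to\tP_0$ satisfies the chart criterion because $P_B\to\tP$ does.
\end{proof}

\subsection{Neutral morphisms}

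\subsubsection{The definition}
All our functoriality statements will follow from a single one. A morphism $f\colon Y\to X$ of simple logarithmic orbifolds, possibly over different bases, is \emph{neutral} if the following holds for every geometric point $y$ with image $x$.
\begin{itemize}
\item[(N1)] $G_y\to G_x$ is onto.
\item[(N2)] $V_x\otimes k(y)\to V_y$ is an isomorphism.
\item[(N3)] If the degree of $m\in\oM_y$ factors through $G_x$, then $m$ is the sum of an element coming from $\oM_x$ and an element of degree zero.
\end{itemize}
In this case we may, and will, build a linear chart at $y$ from the pullback of the representation $\tV$ chosen at $x$.

\begin{lemma}\label{neutrallem}
Let $X$ be a simple logarithmic orbifold over $B$. The following morphisms are neutral:

(i) inert logarithmically smooth morphisms $Y\to X$ with $Y$ simple,

(ii) projections $Y=X\times_BB_1\to X$, if $B_1\to B$ is strict or $X\to B$ is saturated.
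\end{lemma}
\begin{proof}
(i) Here $G_y=G_x$, and the ideal of the fixed scheme of this group at $y$ is the pullback of the one at $x$. The image of this ideal in the cotangent space is the moving part. So the moving part of $\fm_x/\fm_x^2$ spans that of $\fm_y/\fm_y^2$, and $V_x\otimes k(y)\to V_y$ is onto. It is injective by Lemma~\ref{chartlem} and (T1).

It follows from Lemma~\ref{nearlem} that the span of the irreducible elements of $\oM_y$ of non-zero degree is spanned by monomials from $X$. The class of such a monomial is zero or proportional to one of these linearly independent elements. So every irreducible element of non-zero degree comes from $\oM_x$, which gives (N3).

(ii) In both cases no integralization or saturation is needed to form the product. Thus $G_y=G_x$, and $\oM_y$ is generated by $\oM_x$ and by the monomials of $B_1$, which have degree zero. This gives simplicity, (N1) and (N3). Finally, (N2) follows from $\Omega_y=\Omega_x\otimes k(y)$ and Lemma~\ref{chartlem}.
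\end{proof}

\section{Destackification}

\subsection{The main result}

\subsubsection{The statement}
The construction below depends only on the logarithmic stack $X$ and not on its morphism to $B$.

\begin{theorem}\label{mainth}
To every simple logarithmic orbifold $X$ over $B$ one can associate a proper, representable and surjective morphism $X'\to X$ such that:

(i) $X'$ is a simple logarithmic orbifold over $B$, the space $X'_\cs$ is $B$-smooth, and $X'\to X'_\cs$ is Kummer logarithmically \'etale.

(ii) $X'\to X$ is an isomorphism over the locus where $V_x=0$. If $X$ is toroidal then it is a locally finite sequence of normalized blowings up, each adding its exceptional divisor to the boundary.

(iii) For neutral $Y\to X$ there is a canonical isomorphism $Y'=X'\times_XY$. For the base changes of Lemma~\ref{neutrallem}(ii) one also has $Y'_\cs=X'_\cs\times_BB_1$.
\end{theorem}

The proof has two steps. The first makes the signatures sums of characters. It involves no saturation, and for this reason it preserves neutrality. The second step kills the signatures.

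\subsection{Step 1: making the action abelian}

\subsubsection{The invariant}
Let $N_x\subseteq G_x$ be the common kernel of the degrees of all monomials, and set $c(x)=\dim(V_x/V_x^{N_x})$. This is the logarithmic analogue of the divisorial index of \cite{BR}. The quotient $G_x/N_x$ is abelian, so $V_x$ is a sum of characters when $c(x)=0$.

\begin{lemma}\label{steplem}
Assume that $c\le d$ on $X$, where $d\ge1$.

(i) The set where $c=d$ underlies a canonical closed substack $Z$.

(ii) Let $X_1$ be the blowing up along $Z$, with the exceptional divisor adjoined to the logarithmic structure as a free generator. Then $X_1$ is a simple logarithmic orbifold over $B$, it surjects onto $X$, and $c\le d-1$ on $X_1$.

(iii) If $f\colon Y\to X$ is neutral then $c(y)=c(f(y))$, $Y_1=X_1\times_XY$, and $Y_1\to X_1$ is neutral.
\end{lemma}
\begin{proof}
(i) Take a linear chart at $x$, put $N=N_x$, and let $W$ be the $N$-moving part of $\tV$. For a point $y$ of the chart we have $N_y=G_y\cap N$. By Lemma~\ref{nearlem}, $c(y)$ is the rank of $W/W^{N_y}$, so $c(y)\le c(x)$. Equality means that $W^{N_y}=0$, which forces $W$ to vanish at $y$. Conversely, if $W$ vanishes at $y$ then $N_y=N$. So, if $c(x)=d$, the set where $c=d$ is the zero locus of $W$. Near each of its points $y$ this subscheme is the fixed scheme of $N_y$. Hence these subschemes glue.

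(ii) Work over $x\in Z$. A basis $w_1,\dots,w_d$ of $W$ is transversal, hence a regular sequence. So the fiber over $x$ is $\bfP^{d-1}$, and the $w_1$-chart of the blowing up is the strict closed subscheme
$$w_1=e,\qquad w_j=eu_j\quad(2\le j\le d)$$
of $U\times\Spec\ZZ[e,u_2,\dots,u_d]$, where $e$ is a monomial and the $u_j$ are not. At a point over $x$ the monomial $e$ vanishes, so these equations have the same classes as the $w_j$ in the cotangent space of the stratum. By (T1) and (T2), $X_1$ is $B$-smooth.

A point $x_1$ over $x$ is given by a quotient line $L$ of $W\otimes k(x_1)$, say with kernel $W'$, and $G_{x_1}$ is its stabilizer in $G_x$. We have $\oM_{x_1}=P\oplus\NN$ with the trivial action, and the degree of the new generator is the character of $L$. The stratum through $x_1$ is the product of $\bfP(W)$ with the stratum of $Z$ through $x$. Therefore
\begin{equation}\label{sigeq}
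V_{x_1}=\text{the $G_{x_1}$-moving part of }\ \big(V_x^N\otimes k(x_1)\big)\oplus\big(W'\otimes L^{-1}\big).
\end{equation}
Since $N_{x_1}\subseteq N$, we obtain $c(x_1)\le\dim W'=d-1$.

(iii) Let $x=f(y)$ and $K=\ker(G_y\to G_x)$. The characters of $G_y/KN_y$ are the degrees of monomials of $Y$ which factor through $G_x$. By (N3) these are the degrees of monomials of $X$. Hence $N_y$ maps onto $N_x$, and $c(y)=c(x)$ by (N2). The center on $Y$ is defined by the same $w_j$, so the equations above give $Y_1=X_1\times_XY$.

For $y_1$ over $y$ and $x_1$, the group $G_{y_1}$ is the preimage of $G_{x_1}$ in $G_y$. This gives (N1), and (N2) follows from \eqref{sigeq}. The degree of $(m,i)\in\oM_y\oplus\NN$ is trivial on $K$ exactly when that of $m$ is, so (N3) is inherited from $f$.
\end{proof}

\subsection{Step 2: the stack of divisions}
In this subsection we assume that every $V_x$ is a sum of characters.

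\subsubsection{Divisions}\label{divsec}
In a linear chart we can now take $E=\Lambda[P][t_1,\dots,t_r]$, where $t_j$ is semi-invariant of degree $\chi_j\ne0$. Let $\Sigma$ be the set of the $\chi_j$, and let $A_\chi=R\otimes_{E^G}E_\chi$ be the $\chi$-eigenspace of $A$. The ideals $A_\chi A$ are the torific ideals of \cite{AdJ,AT}.

Let $T$ be a logarithmic scheme over $U$. A \emph{framed division} on $T$ consists of sections $e_\chi\in\Gamma(M_T)$ and $R$-linear maps $\delta_\chi\colon A_\chi\to\Gamma(\cO_T)$, for $\chi\in\Sigma$, subject to three conditions.
\begin{itemize}
\item[(D1)] $e_\chi\delta_\chi(f)=f$ for $f\in A_\chi$.
\item[(D2)] Let $m\in P$ and $\chi,\psi_1,\dots,\psi_s\in\Sigma$, with $s\ge0$, satisfy $\deg(m)+\sum\psi_i=\chi$. Then $q=m\,e_{\psi_1}\cdots e_{\psi_s}/e_\chi$ lies in $M_T\subseteq M_T^\gp$, and
$$\delta_\chi(mf_1\cdots f_s)=q\,\delta_{\psi_1}(f_1)\cdots\delta_{\psi_s}(f_s)\qquad\text{for }f_i\in A_{\psi_i}.$$
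\item[(D3)] The image of each $\delta_\chi$ generates the unit ideal of $\cO_T$.
\end{itemize}
The torus $\GG_m^\Sigma$ acts by $(e_\chi,\delta_\chi)\mapsto(\lambda_\chi e_\chi,\lambda_\chi^{-1}\delta_\chi)$. A \emph{division} is a section of the quotient \'etale sheaf. This notion does not involve the coordinates $t_j$, and it does not change when $P$ is rescaled by invariant units. One should think of $\delta_\chi(f)$ as $f/e_\chi$. It has to be part of the data because the function $e_\chi$ may be zero.

\subsubsection{The model case}\label{modelsec}
For a monomial $\mu=mt^a$ of $E$ of degree $\chi\in\Sigma$, set
$$q_\mu=m\prod_je_{\chi_j}^{a_j}\big/e_\chi,\qquad \phi_\mu=q_\mu u^a.$$
Here the $e_\chi$ are a basis of $\ZZ^\Sigma$, written multiplicatively, and $u_1,\dots,u_r$ are new variables. Let $Q\subset P^\gp\oplus\ZZ^\Sigma$ be the saturation of the monoid generated by $P$, the $e_\chi$ and the $q_\mu$. It is finitely generated because $E_\chi$ is a finite $E^G$-module. Consider the normal domain $\tE=\Lambda[Q][u_1,\dots,u_r]$ with the logarithmic structure given by $Q$. Embed $E$ in it by $t_j=e_{\chi_j}u_j$, so that $\mu=e_\chi\phi_\mu$.

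Let $S\subseteq\Spec(\tE)$ be the open set where, for each $\chi\in\Sigma$, some $\phi_\mu$ with $\deg(\mu)=\chi$ is invertible. The torus $\GG_m^\Sigma$ acts on $S$ over $E$, scaling the $e_\chi$ and inversely the $u_j$. The group $G$ acts too, with $\deg(e_\chi)=\chi$ and $\deg(u_j)=0$.

\begin{lemma}\label{modellem}
The scheme $S$ is a $\GG_m^\Sigma$-torsor over the normalized blowing up $S'$ of $\Spec(E)$ along $\prod_jE_{\chi_j}E$. Give $S'$ the descended logarithmic structure. Then $U^\dv=U\times_{\Spec(E)}S'$ represents the sheaf of divisions.
\end{lemma}
\begin{proof}
On $S$ the ideal generated by $E_\chi$ is $(e_\chi)$, so $S$ maps to $S'$. Choose a monomial $\mu_\chi$ of degree $\chi$ for each $\chi\in\Sigma$. The preimage of the corresponding chart of $S'$ is the set where all $\phi_{\mu_\chi}$ are invertible. The weights of these functions form a basis of the characters of the torus. So this set is $\GG_m^\Sigma\times\Spec(E')$, where $E'=\tE/(\phi_{\mu_\chi}-1)_\chi$ is the normal domain obtained from $\tE$ by the substitution $e_\chi\mapsto\mu_\chi$, $u_j\mapsto t_j/\mu_{\chi_j}$.

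The ring $E'$ contains $E''=E[E_\chi/\mu_\chi:\chi\in\Sigma]$. The images of $P$, $e_\chi$, $q_\mu$ and $u_j$ lie in $E''$, so $E'$ is integral over $E''$ and is its normalization. This proves the first claim.

A morphism $T\to S$ over $E$ amounts to sections $e_\chi$ of $M_T$ and $u_j$ of $\cO_T$ such that
\begin{equation}\label{expliciteq}
t_j=e_{\chi_j}u_j,\qquad q_\mu\in M_T,\qquad (\phi_\mu:\deg(\mu)=\chi)=\cO_T\ \text{ for all }\chi\in\Sigma.
\end{equation}
A framed division gives such sections by $u_j=\delta_{\chi_j}(t_j)$. It is determined by them, since $\delta_\chi(\mu)=\phi_\mu$ by (D2). Conversely, given $T\to S$, the $E^G$-linear map $E_\chi\to\tE$, $f\mapsto f/e_\chi$, extends to an $R$-linear map $\delta_\chi$ from $A_\chi=R\otimes_{E^G}E_\chi$ to $\Gamma(\cO_T)$. Conditions (D1) and (D2) hold because they hold in $\tE$, and (D3) holds by the definition of $S$. So $U\times_{\Spec(E)}S$ represents framed divisions, and it remains to divide by the torus.
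\end{proof}

\subsubsection{Change of chart}\label{changesec}
Let $y$ be a geometric point of $U$ with stabilizer $H$, and let $J$ be the set of $j$ with $\chi_j|_H\ne0$. By Lemmas~\ref{chartlem} and \ref{nearlem}, there is a linear chart $U_y$ at $y$ with coordinates $t_j$, $j\in J$. We take it so small that it maps $H$-equivariantly to $U$, that the monomials of $E$ invertible at $y$ are invertible on it, and that the elements of $P$ are invariant units times elements of its chart $P_y$.

A framed division for $U_y$ \emph{restricts} to data for $U$ as follows. If $\chi|_H\ne0$, take $e_\chi=e_{\chi|_H}$ and let $\delta_\chi$ be the restriction of $\delta_{\chi|_H}$ to $A_\chi$. Otherwise take $e_\chi=1$ and $\delta_\chi(f)=f$.

\begin{lemma}\label{gluelem}
Restriction induces an isomorphism $U_y^\dv=U^\dv\times_UU_y$.
\end{lemma}
\begin{proof}
Restriction clearly preserves (D1) and (D2). For the rest we compare the conditions \eqref{expliciteq} for the two charts. The group $H$ is the common kernel of the degrees of the monomials of $E$ invertible at $y$. Hence every character of $G$ trivial on $H$ is the degree of such a monomial. If $t_j$ occurs in it then $j\notin J$, and $e_{\chi_j}$ and $u_j$ are units in any solution of \eqref{expliciteq} over $U_y$.

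Take such a solution for $U$. Apply the condition $q_\mu\in M_T$ to these invertible monomials and to their products with a single $t_j$. We find that $e_\chi$ is a unit if $\chi|_H=0$, and that $e_\chi$ and $e_{\chi'}$ divide each other if $\chi|_H=\chi'|_H$. After rescaling, $e_\chi$ depends only on $\chi|_H$ and equals $1$ when $\chi|_H=0$. Then $u_j=t_j$ for $j\notin J$. The remaining unknowns and the remaining freedom of rescaling are those for $U_y$.

For $\chi|_H=0$ the conditions \eqref{expliciteq} are now automatic. Let $\chi|_H\ne0$. A monomial $\mu$ of degree $\chi$ gives a monomial $\mu'$ for $U_y$ of degree $\chi|_H$, by omitting the $t_j$ with $j\notin J$ and mapping $P$ to $P_y$. Then $q_\mu$ is a unit times $q_{\mu'}$, and $\phi_\mu$ is a multiple of $\phi_{\mu'}$. Every $\mu'$ of degree $\chi|_H$ arises from a $\mu$ for which this multiple is a unit: lift $\mu'$ and correct its degree by an invertible monomial. So the two sets of conditions are equivalent.
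\end{proof}

\subsubsection{Gluing}
Restriction does not depend on coordinates and is transitive. Any two linear charts are dominated, near each point of their fiber product over $X$, by a chart as in \S\ref{changesec}. Thus Lemma~\ref{gluelem} provides a descent datum, and the $U^\dv$ descend to a representable morphism $X^\dv\to X$. On a single chart the descent datum is the action of $G$ from \S\ref{modelsec}.

\begin{theorem}\label{divth}
Let $X$ be a simple logarithmic orbifold over $B$ whose signatures are sums of characters.

(i) $X^\dv\to X$ is proper and surjective, and it is an isomorphism where $V_x=0$.

(ii) $X^\dv$ is a simple logarithmic orbifold over $B$ and all its signatures vanish.

(iii) If $X$ is toroidal then $X^\dv$ is the normalized blowing up along the ideal given in linear charts by $\prod_jA_{\chi_j}A$, with the exceptional divisor added to the boundary.

(iv) If $Y\to X$ is neutral then $Y^\dv=X^\dv\times_XY$.
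\end{theorem}
\begin{proof}
(i) Locally the morphism is a strict base change of $S'\to\Spec(E)$, and $\Sigma$ is empty when $V_x=0$.

(ii) Let $x'$ be a point over $x$, and use a linear chart at $x$. The scheme $U_Q=U\times_{\Spec\Lambda[P]}\Spec\Lambda[Q]$ is logarithmically smooth over $U$, because $Q^\gp=P^\gp\oplus\ZZ^\Sigma$. The torsor $U\times_{\Spec(E)}S$ over $U^\dv$ is open in the strict closed subscheme of $U_Q\times\bfA^r$ defined by the functions $t_j-e_{\chi_j}u_j$. All of $A_\chi$ vanishes at $x$ for $\chi\in\Sigma$, so by (D1) and (D3) the monomials $e_\chi$ vanish over $x'$. Hence these functions have the same classes as the $t_j$ in the cotangent space of the stratum. By Lemma~\ref{chartlem}, (T1) and (T2), the torsor is $B$-smooth over $x'$, and so is $U^\dv$ at $x'$.

Near $x'$ the scheme $U^\dv$ is the spectrum of $R\otimes_{E^G}E'$, with $E'$ as in the proof of Lemma~\ref{modellem}. It has the semi-invariant chart $Q$, so the action is simple. This ring is generated by $Q$ and by invariants, namely $R$ and the $u_j$. An element of $Q$ either lies in $I_{x'}$ or is invertible at $x'$, and in the second case it is fixed by $G_{x'}$. Thus $G_{x'}$ acts trivially on the stratum, and $V_{x'}=0$.

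(iii) The ideals glue to an ideal $I$ on $X$. Indeed, by the proof of Lemma~\ref{gluelem}, $A_\chi$ generates on $U_y$ the torific ideal of $\chi|_H$, which is the unit ideal when $\chi|_H=0$. By (ii), $X^\dv$ is normal and its monomials are non-zero-divisors. So $I$ pulls back to an invertible ideal, generated by $\prod_je_{\chi_j}$, and $X^\dv$ maps to the blowing up along $I$. This map is finite because $S'$ is finite over the blowing up of $\Spec(E)$. It is an isomorphism away from $V(I)$, hence it is the normalization. The boundary is the locus where an element of $P$ or some $e_\chi$ vanishes.

(iv) Take charts at $y$ and at its image $x$ with the same coordinates $t_j$, and hence the same $\Sigma$. Composing the $\delta_\chi$ with the pullback of functions gives a morphism $Y^\dv\to X^\dv\times_XY$, compatible with restriction. By (N3), every monomial for $Y$ of degree $\chi\in\Sigma$ is, up to an invariant unit, a monomial for $X$ of degree $\chi$ times an element of $P_y$ of degree zero. So the conditions \eqref{expliciteq} for $X$ and for $Y$ are equivalent on logarithmic schemes over $Y$, and the morphism is an isomorphism.
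\end{proof}

\begin{example}\label{fiberexam}
Let $k$ be a field of characteristic different from $2$. Let $\mu_2$ act by $-1$ on $\Spec k[x,y,t]$, with boundary $xy=0$, and view the quotient stack $X$ as a family over $\Spec k[\pi]$ via $\pi=xy$. Then $X^\dv$ is the blowing up of the origin. Let $X_0$ be the fiber over the logarithmic point $\pi=0$. By (iv), $X_0^\dv$ is the special fiber of $X^\dv$. It contains the exceptional plane with multiplicity two, so it is not a blowing up of $X_0$. Nevertheless, it depends only on the logarithmic stack $X_0$, and it deforms along with every logarithmically smooth deformation of $X_0$.
\end{example}

\subsection{End of the proof}

\subsubsection{Proof of Theorem~\ref{mainth}}
The function $c$ is locally bounded. Apply Lemma~\ref{steplem} for all $d\ge1$ in decreasing order, allowing empty centers. This gives a locally finite sequence of blowings up $\widetilde X\to X$ with $c=0$ on $\widetilde X$, which is trivial where $V_x=0$. Set $X'=\widetilde X^\dv$.

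Claims (i) and (ii) follow from Theorem~\ref{divth} and Lemma~\ref{goallem}. If $Y\to X$ is neutral then $\widetilde Y=\widetilde X\times_XY$ is neutral over $\widetilde X$ by Lemma~\ref{steplem}(iii), and so $Y'=X'\times_XY$ by Theorem~\ref{divth}(iv). For the coarse spaces apply Lemma~\ref{goallem} to $T=X'_\cs\times_BB_1$. \qed

\medskip
Theorem~\ref{intro1} follows by Lemma~\ref{neutrallem}.

\subsubsection{Non-simple inertia}
As in \cite{AT,IT}, simplicity can be achieved by the barycentric subdivision, at the cost of functoriality for non-strict morphisms.

\begin{corollary}\label{nonsimple}
Every logarithmic orbifold $X$ over $B$ has a canonical proper, representable and surjective morphism $X'\to X$ satisfying Theorem~\ref{mainth}(i). Its formation commutes with inert strict smooth morphisms and with strict base changes.
\end{corollary}
\begin{proof}
The barycentric subdivisions of the cones dual to the $\oM_x$ are compatible with faces and automorphisms. So they define a proper, representable, surjective and logarithmically \'etale morphism $X^b\to X$, which commutes with strict pullbacks. The rays of a new cone lie in the interiors of faces of pairwise different dimensions. Hence an automorphism preserving this cone fixes it pointwise, and $X^b$ is simple. Apply Theorem~\ref{mainth} to $X^b$.
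\end{proof}

In particular, let a finite group $G$ act tamely over $B$ on a separated logarithmically smooth $B$-scheme $Z$. Applying the corollary to $[Z/G]$ gives a proper surjective equivariant morphism $Z'\to Z$ such that $Z'$ and $Z'/G$ are logarithmically smooth over $B$, with no assumption on $B$.

\section{The limits of destackification}

\subsection{The statement}

\subsubsection{Weak destackifications}
In this section stacks are DM with finite inertia, possibly wild, and of finite type over an algebraically closed field $k$. A \emph{weak destackification} of a toroidal stack $X$ is a proper, representable and birational morphism of toroidal stacks $X'\to X$ such that $X'_\cs$ is toroidal with respect to the image of the boundary. A rule $X\mapsto X'$ \emph{commutes} with a morphism $Y\to X$ if $Y'\cong X'\times_XY$ over $Y$. We will use that a toroidal surface has two boundary branches through each of its singular points.

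\begin{theorem}\label{limitth}
(i) Let $\operatorname{char}k\ne2$. No rule assigning weak destackifications to simple logarithmic orbifolds over toroidal bases commutes both with surjective inert logarithmically smooth morphisms and with Kummer \'etale base changes.

(ii) Let $\operatorname{char}k\ne2$. No rule assigning weak destackifications to toroidal stacks with stabilizers of order at most $2$ commutes with surjective inert logarithmically smooth morphisms.

(iii) Let $\operatorname{char}k=p>0$. No rule assigning weak destackifications to simple toroidal stacks with stabilizers contained in $(\ZZ/p)^2$ commutes with surjective inert strict smooth morphisms.

(iv) Let $\operatorname{char}k=p>0$. There is a simple toroidal threefold $X=[Z/(\ZZ/p)^2]$ with an open substack $X^\circ$ such that $X^\circ_\cs$ is toroidal, but no weak destackification of $X$ is an isomorphism of toroidal stacks over $X^\circ$.
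\end{theorem}

\subsection{Tame examples}

\subsubsection{Proof of (i)}
Let $X=[\Spec k[s,t]/\mu_2]$, with the action by $-1$ and the boundary $s=0$, viewed over $B=\Spec k[s^2]$. For $B_1=\Spec k[s]$ the product $X_1=X\times_BB_1$ is $\Spec k[s,t]$, a strict \'etale covering of $X$. The morphism $X_1\to B_1$ is surjective, inert and logarithmically smooth. A weak destackification of the curve $B_1$ can only add points to its boundary. So $X_1'$ is obtained from $X_1$ by adding fibers to the boundary, and by base change the same holds for $X'$. Then the singular point of $X'_\cs$ lies on only one boundary branch, a contradiction. \qed

\subsubsection{Proof of (ii)}
This is a version of the familiar pinch point obstruction, see \cite{Kollar}. Let $\ZZ/2$ act on $\Spec k[x,y,t]$, with boundary $xy=0$, by $(x,y,t)\mapsto(y,x,-t)$. Let $X$ be the quotient stack and $X^\circ$ the scheme $t\ne0$ in it. Both morphisms
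$$X\longleftarrow X\sqcup X^\circ\longrightarrow X\sqcup\Spec(k)$$
are surjective, inert and logarithmically smooth. Hence $X'\to X$ is an isomorphism of toroidal stacks over $X^\circ$.

Consider the point $\Spec k((t^2))\to X^\circ$ on the curve $x=y=0$. Its monoid is $\NN^2$, and the Galois group exchanges the generators. By properness the point extends to a morphism $\Spec k[[t^2]]\to X'_\cs$. The pulled back logarithmic structure has a global chart, since $k[[t^2]]$ is strictly henselian. So the Galois action on the monoid is trivial, a contradiction. \qed

\subsection{Wild examples}

\subsubsection{Proof of (iii)}
Let $G$ be the additive group of $\FF_{p^2}$, and let $C$ be the affine line with coordinate $x$, from which the zeros of the functions $1+cx$, $c\in G$, are removed. Let $c\in G$ act on $C$ and on $D=C\times\bfA^1$ by
$$x\longmapsto\frac{x}{1+cx},\qquad y\longmapsto\frac{y}{(1+cx)^p},$$
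and take $x=0$ as the boundary. For $c\ne0$ the ideal of the fixed scheme is $(x^2)$ on $C$ and $(x^2,x^py)=(x^2)$ on $D$. So $[D/G]\to[C/G]$ is surjective, inert, strict and smooth. As in (i), the rule can only add fibers to the boundary of $[D/G]$.

The function $v=y/x^p$ is invariant. The norm $u$ of $x$ is a uniformizer of $C/G$ at the image of $0$, and it has order $p^2$ on $C$. Hence
$$\cO(D)^G=\bigoplus_{j\ge0}\cO(C)^G\,u^{\lceil j/p\rceil}v^j=\cO(C)^G[uv,uv^2,\dots,uv^p].$$
Thus $D/G$ has the singularity of the cone over the rational normal curve of degree $p$. The fiber $u=0$ has a single branch there, a contradiction. \qed

\subsubsection{The threefold for (iv)}
Set $v=z(y^p-x^{p-1}y)$ and $\varepsilon=x^{p+1}$. Let $Z$ be the open subset $(\varepsilon z)^{p-1}\ne1$ of the hypersurface $\theta^p-\theta=xv$ in $\Spec k[x,y,z,\theta]$. It is \'etale over $\Spec k[x,y,z]$, so it is toroidal with boundary $xz=0$. Define
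$$\rho(x,y,z,\theta)=(x,\,y+x,\,z,\,\theta),\qquad \sigma(x,y,z,\theta)=\Big(x,\ y+x\theta,\ \frac{z}{1+\varepsilon z},\ \theta\Big).$$
Both maps fix $v$. For $\sigma$ this is the computation
$$\sigma^*v=\frac{v+zx^p(\theta^p-\theta)}{1+\varepsilon z}=\frac{v+\varepsilon zv}{1+\varepsilon z}=v.$$
So they are commuting automorphisms of $Z$ of order $p$, and they define a faithful simple action of $G=(\ZZ/p)^2$. Put $X=[Z/G]$, and let $X^\circ$ be the locus $z\ne0$.

The norm $w=z^p/(1-(\varepsilon z)^{p-1})$ of $z$ under $\sigma$ is $G$-invariant. Hence $Z/G$ maps to the hypersurface $\theta^p-\theta=xv$ in $\Spec k[x,v,w,\theta]$, which is \'etale over $\Spec k[x,v,w]$. Where $z\ne0$, the map from $Z$ to this hypersurface is quasi-finite of degree at most $p^2$, because $z$ and then $y$ satisfy equations of degree $p$. By Zariski's main theorem $X^\circ_\cs$ is open in the hypersurface. So it is smooth with smooth boundary $x=0$.

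\subsubsection{Proof of (iv)}
Suppose that $[Z'/G]\to X$ is a weak destackification which is trivial over $X^\circ$. Consider the boundary component $F=\{x=\theta=0\}=\Spec k[y,z]$ of $Z$. On it we have
$$w=z^p,\qquad v=zy^p,$$
and its image in $Z/G$ has function field $k(v,w)$. Let $F_1$ be the normalization of the strict transform of $F$ in $Z'$, and let $F_0$ be the normalization of its image in $Z'/G$. Being normalized boundary components of toroidal spaces, these are toroidal surfaces, and their boundaries are the loci where the ambient monoids have rank at least two. These loci are $z=0$ and $w=0$. Indeed, nothing was changed over $X^\circ$, and $z$ and $w$ are monomials which do not vanish generically on $F$. The morphism $F_1\to F_0$ is finite and purely inseparable, hence a universal homeomorphism.

By properness the arc $\Spec k[[z]]\to F$ given by $y=0$ lifts to $F_1$. Its image in $F_0$ factors through an arc $\Spec k[[w]]\to F_0$. The generic points of these arcs lie outside of the boundary.

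We may assume that the closed point of the second arc lies on only one boundary branch. If it lies on two, pass to an \'etale neighborhood, subdivide the cone along the ray given by the orders of the monomials on the arc, and pull this logarithmic blowing up back to $F_1$. The resulting map of toroidal surfaces is again a finite universal homeomorphism.

Now both surfaces are regular at the closed points of the arcs, with regular boundaries $C_1\subset F_1$ and $C_0\subset F_0$. Since $z$ is a uniformizer on the first arc, it vanishes to order one along $C_1$. Likewise, $w$ vanishes to order one along $C_0$. As $w=z^p$, the ramification index of $C_1$ over $C_0$ is $p$. Therefore the order along $C_1$ of every function in $k(v,w)$ is divisible by $p$. But the order of $v=zy^p$ is congruent to $1$ modulo $p$, a contradiction. \qed

\end{document}
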